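\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Gm}{{\mathbb{G}_\mathrm{m}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{\mathcal{E}\!\mathit{nd}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Brauer groups of singular del Pezzo surfaces]{An elementary computation of the Brauer groups of singular del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, in all characteristics, of Bright's theorem on the Brauer groups of singular del Pezzo surfaces. We write down Azumaya algebras, show by counting that they exhaust the Brauer group, and derive the list of groups by hand.
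\end{abstract}

\maketitle

\section{Introduction}

On a singular variety $Y$, a non-zero element of the Brauer group $\Br Y=\H^2(Y,\Gm)$ may vanish on every member of a Zariski open cover; an early example is due to Ojanguren~\cite{Oj}. Bright~\cite{Bright} showed that this behaviour is the rule for singular del Pezzo surfaces over an algebraically closed field. He determined their Brauer groups, and proved that each class comes from an Azumaya algebra which, with a few exceptions, is Zariski-locally trivial. His proof combines the Leray spectral sequence of the desingularisation $f\colon X\to Y$ with three substantial ingredients. Lipman's results on Picard groups over Henselian local rings~\cite{Lipman} identify $\Br Y$ with the cokernel of the map $\theta$ that records the degrees of a line bundle on the exceptional curves. The theorem of Gabber and de~Jong~\cite{dJ} supplies the Azumaya algebras. Finally, the tables are the output of an enumeration of all root subsystems by Dynkin's algorithm~\cite{Dynkin}, with a quotient group computed for each.

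The proof in this article needs none of these three. In section~\ref{sec:rat} we attach to each element of $\coker\theta$ an Azumaya algebra $f_*\End V$, where $V$ is, up to a twist, the kernel of a map from a trivial bundle to a line bundle. One sees directly on which open sets this algebra is trivial, and in particular that $\coker\theta$ injects into $\Br Y$. The Leray sequence is needed only for the bound $\#\Br Y\le\#\coker\theta$. Thus one construction gives the group, the algebras and their local behaviour. In section~\ref{sec:dp} we sort root lattices by their saturations, so that only those with non-zero Brauer group have to be listed. The calculation is then short enough to print in full, for all degrees at once. It also makes two details of the original statement more precise; these are explained after Theorem~\ref{thm:main}.

Several of the ideas have earlier sources. The use of the Leray sequence and the lattice formula for $\Br Y$ are Bright's. Schr\"oer~\cite[\S\S1--2]{Schroer}, with contributions by Gabber, obtained Azumaya algebras on normal surfaces from bundles that are sums of copies of one line bundle along a thickened exceptional curve. He uses elementary transformations, Artin approximation and a comparison of gerbes. Here the reduced curve suffices, and counting removes the need to identify any cohomology class. Karmazyn, Kuznetsov and Shinder~\cite[\S4]{KKS} describe the Brauer group of a rational surface with rational singularities, in characteristic zero, by writing the pull-back of a given Azumaya algebra as $\End V$. Our Lemma~\ref{lem:descent} is a known descent statement (compare \cite[\S2.1]{KKS}), proved by induction on cycles in the manner of Artin~\cite{Artin62}, and Lemma~\ref{lem:bundle} is a case of Mathur's extension theorem~\cite{Mathur} that admits a very short proof. Lemma~\ref{lem:moves} is classical, its second part being due to Borel and de~Siebenthal~\cite{BdS}. For sublattices of $E_8$, most of the resulting groups also appear as Mordell--Weil torsion groups in the table of Oguiso and Shioda~\cite{OS}. We include proofs of all three lemmas.

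\section{Azumaya algebras on a surface with rational singularities}
\label{sec:rat}

Let $Y$ be a normal projective surface with rational singularities over an algebraically closed field, and let $f\colon X\to Y$ be its minimal desingularisation, so that $f_*\OO_X=\OO_Y$. Let $C_1,\dots,C_r$ be the exceptional curves and $F$ their sum. We recall the basic facts about them~\cite{Artin66}. The matrix $(C_i\cdot C_j)$ is negative definite, and $\H^1(Z,\OO_Z)=0$ for every effective divisor $Z$ supported on $F$. In particular, $F$ is a disjoint union of trees of smooth rational curves crossing transversally. The homomorphism
\[
\theta\colon\Pic X\to\Z^r,\qquad L\mapsto(\deg L|_{C_i})_i
\]
has finite cokernel, because $(C_i\cdot C_j)$ is non-singular. Put $\Br(X/Y)=\ker(\Br Y\to\Br X)$.

We use only the first properties of Azumaya algebras \cite[IV, \S2]{Milne}. A locally free algebra whose closed fibres are matrix algebras is Azumaya. It has a class in the Brauer group, which is additive in tensor products, changes sign on passing to the opposite algebra, and vanishes exactly when the algebra is $\End W$ for a vector bundle $W$. The algebra $\End W$ determines $W$ up to tensoring with a line bundle.

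\begin{lemma}\label{lem:descent}
Let $U\to Y$ be \'etale and let $u\in U$ be a closed point. If a vector bundle $W$ on $X\times_YU$ is trivial on each irreducible curve above $u$, then it is trivial above a Zariski neighbourhood of $u$.
\end{lemma}

\begin{proof}
We may suppose that $u$ maps to a singular point $P$. The reduced fibre above $u$ and its thickenings are then identified with the reduced fibre $F_P$ above $P$ and its thickenings.

We first show by induction that $W|_Z$ is trivial for each divisor $Z>0$ supported on $F_P$. Since $Z\cdot(Z+K_X)=-2\chi(\OO_Z)<0$, some component $C$ of $Z$ has $C\cdot(Z+K_X)\le-1$. Put $Z'=Z-C$. If $C$ and $Z'$ are disjoint, the inductive step is clear. In any case $C\cdot Z'\le1$ by adjunction, so the first term of
\[
0\to W|_C\otimes\OO_C(-Z')\to W|_Z\to W|_{Z'}\to0
\]
has no $\H^1$, and a frame of $W|_{Z'}$ lifts to sections of $W|_Z$. If $C$ meets $Z'$, these sections are independent at one point of $C$. As $W|_C$ is trivial, they are independent at every point of $C$, and so form a frame of $W|_Z$.

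The images of $\H^0(mF_P,W)$ in $\H^0(F_P,W)$ decrease with $m$, and each contains a frame. All these spaces have finite dimension, so the images stabilise to the image of $\varprojlim\H^0(mF_P,W)$. By the theorem on formal functions \cite[III.11.1]{Hartshorne}, this is also the image of the stalk at $u$ of the direct image of $W$. Thus some frame of $W|_{F_P}$ extends to sections above a neighbourhood of $u$. By properness, they form a frame above a smaller neighbourhood.
\end{proof}

In particular, let $U\subseteq Y$ be open, and let $W$ be a vector bundle on $f^{-1}U$ that is trivial on each $C_i$ above $U$. Then $W$ \emph{descends}: the sheaf $f_*W$ is a vector bundle and $f^*f_*W=W$.

Say that a non-zero vector bundle $V$ on $X$ has \emph{slope} $\lambda\in\Z^r$ if, for each $i$, the restriction $V|_{C_i}$ is a direct sum of copies of $\OO_{\PP^1}(\lambda_i)$.

\begin{lemma}\label{lem:bundle}
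If $n\ge1$ and $n\lambda$ lies in the image of $\theta$, then there is a vector bundle of rank $n$ and slope $\lambda$ on $X$.
\end{lemma}

\begin{proof}
We may assume $F\neq0$. Choose $M\in\Pic X$ with $\theta(M)=-n\lambda$. For any line bundle $H$ we may replace $\lambda$ by $\lambda-\theta(H)$ and $M$ by $M\otimes H^{\otimes n}$, and tensor the resulting bundle with $H$. Taking $H$ sufficiently ample, we arrange that all $\lambda_i<0$ and that $\H^1(X,M(-F))=0$.

Since $F$ is a union of trees, there is a morphism $\varphi\colon F\to\PP^1$ of degree $-\lambda_i$ on $C_i$: define it on one component at a time, using an automorphism of $\PP^1$ to match the value at the point of attachment. For the same reason, line bundles on $F$ are determined by their degrees, so $M|_F\cong\varphi^*\OO(n)$. The monomials of degree $n$ give an exact sequence
\[
0\to\OO(-1)^{\oplus n}\to\OO^{\oplus(n+1)}\to\OO(n)\to0
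\]
on $\PP^1$, because the kernel has rank $n$, degree $-n$ and no non-zero sections. Pull the monomials back to $F$, extend them to sections of $M$, and set
\[
V=\ker\bigl(\OO_X^{\oplus(n+1)}\to M\bigr).
\]
As the kernel of a map of vector bundles on a smooth surface, $V$ is locally free. The map is surjective near $F$, hence locally split there, and so $V|_F\cong\varphi^*\OO(-1)^{\oplus n}$.
\end{proof}

\begin{proposition}\label{prop:br}
There is an isomorphism $\delta\colon\coker\theta\to\Br(X/Y)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\delta(\lambda)$ has order $n$, it is the class of an Azumaya algebra of rank $n^2$.
\item[(b)] The class $\delta(\lambda)$ vanishes on an open set $U\subseteq Y$ if and only if some $L\in\Pic X$ has degree $\lambda_i$ on every $C_i$ above $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Construction.} Let $V$ have slope $\lambda$. Then $\End V$ is trivial on each $C_i$, so it descends to a locally free algebra $\A_V=f_*\End V$. Since $f^*\A_V=\End V$, the closed fibres of $\A_V$ are matrix algebras. Hence $\A_V$ is Azumaya, and its class lies in $\Br(X/Y)$.

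\smallskip
\emph{Step 2: Triviality.} We check that $[\A_V]$ obeys the criterion in (b). Given $L$, the bundle $V\otimes L^{-1}$ descends over $U$ to a bundle $W$, and $\A_V|_U\cong\End W$. Conversely, if $\A_V|_U\cong\End W$, then $V\cong f^*W\otimes L$ on $f^{-1}U$ for some line bundle $L$. This $L$ has the required degrees, and extends to $X$ because $X$ is smooth.

If $V'$ has slope $\lambda'$, then $V\otimes V'$ and $V^\vee$ have slopes $\lambda+\lambda'$ and $-\lambda$, and their algebras are $\A_V\otimes\A_{V'}$ and $\A_V^{\mathrm{op}}$. So the criterion, with $U=Y$, shows that $[\A_V]=[\A_{V'}]$ exactly when $\lambda-\lambda'$ lies in the image of $\theta$. Every $\lambda$ is a slope, by Lemma~\ref{lem:bundle}. Therefore $\delta(\lambda)=[\A_V]$ defines an injective homomorphism satisfying (b), and the same lemma gives (a).

\smallskip
\emph{Step 3: Counting.} As $f_*\Gm=\Gm$, the Leray spectral sequence in the \'etale topology gives an exact sequence
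\[
\Pic X\to\H^0(Y,R^1f_*\Gm)\to\Br(X/Y)\to0.
\]
A section of $R^1f_*\Gm$ is represented, on an \'etale neighbourhood $U$ of any closed point, by a line bundle on $X\times_YU$. Taking degrees on the $C_i$ therefore defines a homomorphism $\H^0(Y,R^1f_*\Gm)\to\Z^r$ compatible with $\theta$. It is injective, since by Lemma~\ref{lem:descent} a section in its kernel has zero germ at every closed point. Hence $\Br(X/Y)$ has no more elements than the finite group $\coker\theta$, and the injection $\delta$ is a bijection.
\end{proof}

\section{The case of del Pezzo surfaces}
\label{sec:dp}

Now let $Y$ be a singular del Pezzo surface of degree $d$. We recall the standard description from~\cite{Demazure}. The singularities of $Y$ are rational double points, $X$ is a smooth rational surface, and the $C_i$ are its $(-2)$-curves. In particular $\Pic X$ is unimodular, and $\Br X=0$ \cite[Chapter~6]{CTS}. Give $Q=K_X^\perp\subset\Pic X$ the negative of the intersection form, and call a vector $\alpha$ of norm $(\alpha,\alpha)=2$ a \emph{root}. For $d=1,\dots,6$, the lattice $Q$ is the root lattice
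\[
E_8,\quad E_7,\quad E_6,\quad D_5,\quad A_4,\quad A_1+A_2
\]
respectively; for $d\ge7$ it has at most one root up to sign.

The $C_i$ are simple roots for a sublattice $\E=\bigoplus_P\E_P$ of $Q$, with one irreducible summand for each singular point $P$. As in~\cite{Bright}, the \emph{singularity type} of $Y$ is this sublattice up to the Weyl group of $Q$; its abstract isomorphism class is the \emph{Dynkin type}. For any sublattice $R\subseteq Q$, write $\ol R=Q\cap(R\otimes\mathbb{R})$ for its saturation, and call $R$ \emph{primitive} if $\ol R=R$.

\begin{proposition}\label{prop:dp}
The group $\Br Y$ is isomorphic to $\ol\E/\E$. All Azumaya algebras on $Y$ are Zariski-locally trivial if and only if every $\E_P$ is primitive.
\end{proposition}

\begin{proof}
By unimodularity, $\theta$ is the transpose of the inclusion $\E\to\Pic X$. A matrix and its transpose have the same elementary divisors, so $\coker\theta$ is isomorphic to the torsion subgroup $\ol\E/\E$ of $(\Pic X)/\E$. In the same way, $\E_P$ is primitive exactly when line bundles on $X$ can have arbitrary degrees on the curves above $P$. Both statements now follow from Proposition~\ref{prop:br}, applying (b) to open sets containing at most one singular point.
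\end{proof}

The rest concerns root lattices. We use the fact that a connected graph whose Cartan matrix is positive semi-definite and singular is an extended Dynkin diagram \cite[Chapter~4]{Kac}. Such a diagram arises by adjoining the lowest root to a connected system of simple roots. Its vertices satisfy a single relation $\sum m_vv=0$, whose coefficients, the \emph{marks}, are positive integers; the lowest root has mark $1$.

A \emph{move} on a root lattice consists of extending one component of its diagram and then deleting a vertex of mark $m>1$. The result is a root sublattice of index $m$. In type $A_n$ all marks are $1$, so there are no moves. From the other diagrams we read off the following moves, with the index in brackets and with $D_2=2A_1$, $D_3=A_3$:
\begin{equation}\label{eq:moves}
\begin{aligned}
D_n&\to D_a+D_{n-a}\ (2),\qquad 2\le a\le n-2;\\
E_6&\to A_1+A_5\ (2),\quad 3A_2\ (3);\\
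E_7&\to A_1+D_6\ (2),\quad A_7\ (2),\quad A_2+A_5\ (3),\quad A_1+2A_3\ (4);\\
E_8&\to A_1+E_7\ (2),\quad D_8\ (2),\quad A_2+E_6\ (3),\quad A_8\ (3),\\
&\phantom{{}\to{}}A_1+A_7\ (4),\quad A_3+D_5\ (4),\quad 2A_4\ (5),\quad A_1+A_2+A_5\ (6).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:moves}
Let $d\le6$, and let $R\subseteq Q$ be spanned by roots. Then $\ol R$ is spanned by part of a system of simple roots of $Q$, and $R$ is obtained from $\ol R$ by a sequence of moves.
\end{lemma}

\begin{proof}
Choose a real vector $x$ orthogonal to $R$ but to no root outside $\ol R$, and then simple roots $\alpha$ of $Q$ with all $(x,\alpha)\ge0$. The coefficients of a root all have the same sign, so every root of $R$ is a combination of the simple roots orthogonal to $x$. These lie in $\ol R$ and span a primitive lattice containing $R$, so they span $\ol R$.

If $R\ne\ol R$, there is therefore a root $\beta\in\ol R\setminus R$. Applying the Weyl group of $R$, we may assume that $(\beta,\alpha)\le0$ for all $\alpha$ in a system $\Delta$ of simple roots of $R$. The set $\Delta\cup\{\beta\}$ is linearly dependent, so the component of its graph containing $\beta$ is an extended Dynkin diagram. Deleting the extending vertex, which has mark $1$, leaves simple roots for $R+\Z\beta$. Deleting $\beta$ instead leaves $\Delta$, and the mark of $\beta$ exceeds $1$ because $\beta\notin R$. Thus one move leads from $R+\Z\beta$ to $R$, and we conclude by induction on $[\ol R:R]$.
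\end{proof}

\begin{proposition}\label{prop:table}
Let $d\le4$. The Dynkin types of the non-primitive root sublattices $R\subset Q$ are those listed for degree $d$ in Table~\ref{table}, and $\ol R/R$ is the group shown there. Of these types, the ones that also have a primitive embedding in $Q$ are
\begin{equation}\label{eq:both}
4A_1,\ \ 2A_1+A_3,\ \ A_1+A_5\quad(d\le2);\qquad\quad 2A_3,\ \ A_7\quad(d=1).
\end{equation}
\end{proposition}

\begin{proof}
Draw $E_8$ as a chain with vertices $1,\dots,7$, together with a vertex $0$ joined to $3$. Removing $7$, $6$, $5$ in turn gives $E_7$, $E_6$, $D_5$. Subdiagrams are always understood to be induced subgraphs.

\smallskip
\emph{Step 1: The types.} By Lemma~\ref{lem:moves}, the non-primitive $R$ are obtained by making at least one move on a subdiagram of the diagram of $Q$. A subdiagram admits a move only if it contains $0,2,3,4$. Adding any of the other available vertices gives the first two columns of the table. The entries reached in one move are read from~\eqref{eq:moves}. The remaining entries are reached by
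\begin{gather*}
2A_1+D_4\to6A_1,\qquad A_3+D_4\to4A_1+A_3,\\
A_1+D_6\to3A_1+D_4\to7A_1,\\
A_2+E_6\to4A_2,\qquad A_3+D_5\to2A_1+2A_3,\\
D_8\to2A_1+D_6,\qquad D_8\to2D_4\to4A_1+D_4\to8A_1.
\end{gather*}
The list for each $\ol R$ is now closed under~\eqref{eq:moves}, so it is complete.

\smallskip
\emph{Step 2: The groups.} The order of $T=\ol R/R$ is $\sqrt{\det R/\det\ol R}$, so it is the product of the indices along any sequence of moves between the two types. Moreover, $T$ is a subgroup of $R^*/R$, where $R^*$ is the dual lattice. Recall that $A_n^*/A_n$ is cyclic of order $n+1$, and that $D_n^*/D_n$ is $(\Z/2)^2$ for even $n$ and $\Z/4$ for odd $n$. This determines $T$ whenever its order is square-free or $R^*/R$ has prime exponent.

Five types remain. For these we use that norms are defined modulo $2$ on $R^*/R$, and vanish on $T$ because $Q$ is even. The element of order $2$ for $A_1$, $A_3$, $A_7$, $D_5$ has norm $\frac12$, $1$, $0$, $1$ respectively, and an element of order $4$ for $A_3$ has norm $\frac34$ \cite[Chapter~4]{CS}.
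\begin{itemize}
\item For $4A_1+A_3$, we have $\#T=4$, and no element of order $4$ has integral norm. So $T\cong(\Z/2)^2$.
\item For $A_1+2A_3$, $A_1+A_7$ and $A_3+D_5$, we have $\#T=4$, and just one element of order $2$ has even norm. So $T\cong\Z/4$.
\item For $2A_1+2A_3$, we have $\#T=8$ and $4T=0$, and just three elements of order $2$ have even norm. So $T\cong\Z/2\times\Z/4$.
\end{itemize}

\smallskip
\emph{Step 3: Primitive embeddings.} By Lemma~\ref{lem:moves}, a type embeds primitively exactly when it is a subdiagram. The edges $12,03,45,67$ cover the vertices of $E_8$, so $5A_1$ is not a subdiagram of $E_8$; likewise $4A_1$ is not a subdiagram of $E_6$. Nor is $3A_2$ a subdiagram of $E_8$, since it could use at most one of the edges $12,23,03,34$ and at most one of $45,56,67$. Apart from the five types in~\eqref{eq:both}, every entry of the table has rank $8$ or contains $5A_1$ or $3A_2$, and so is excluded.

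All five contain $4A_1$, which excludes them for $d\ge3$. The first three occur in $E_7$, on the vertex sets $\{0,1,4,6\}$, $\{0,1,4,5,6\}$ and $\{0,1,3,4,5,6\}$. The last two occur in $E_8$, on $\{1,2,3,5,6,7\}$ and $\{1,\dots,7\}$. They do not occur in $E_7$, which is not a chain and has no vertex whose removal leaves two components of size three.
\end{proof}

\begin{theorem}[Bright]\label{thm:main}
Let $Y$ be a singular del Pezzo surface of degree $d$, over an algebraically closed field of any characteristic.
\begin{enumerate}
\item[(a)] The group $\Br Y$ vanishes for $d\ge5$. For $d\le4$ it depends only on the singularity type: it is given by Table~\ref{table} if the Dynkin type is listed there for degree $d$, and is zero otherwise, except that the primitive embeddings of the types~\eqref{eq:both} also give zero.
\item[(b)] A class of order $n$ in $\Br Y$ is represented by an Azumaya algebra of rank $n^2$. In particular, every class comes from an Azumaya algebra.
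\item[(c)] All Azumaya algebras on $Y$ are Zariski-locally trivial unless $Y$ has a singular point of type $A_7$ (with $d\le2$), or of type $A_8$ or $D_8$ (with $d=1$). More precisely, local triviality fails for some algebra exactly when $\E$ is non-primitive of type $A_7$, or has type $A_1+A_7$, $A_8$ or $D_8$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $d\ge7$, the lattice $\E$ is spanned by one vector of norm $2$, so it is primitive. For $d=5,6$, no subdiagram admits a move, so $\E$ is primitive by Lemma~\ref{lem:moves}. Part (a) now follows from Propositions~\ref{prop:dp} and~\ref{prop:table}. Part (b) is Proposition~\ref{prop:br}(a).

For (c), by Proposition~\ref{prop:dp} we must decide when some $\E_P$ is non-primitive. If it is, then so is $\E$, of which it is a direct summand. Hence $d\le 4$, and both lattices appear in the table. The irreducible entries are $A_7$, $A_8$ and $D_8$, and the only other entry with such a component is $A_1+A_7$.

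Conversely, in the three irreducible cases $\E_P=\E$ is non-primitive. In the case $A_1+A_7$, the element of order $2$ in $\ol\E/\E$ has even norm, so it lies in $A_7^*/A_7$ by the norms listed in Step~2 above. The summand $A_7$ is therefore non-primitive.
\end{proof}

Table~\ref{table} has the same types and groups as the four tables of~\cite{Bright}. Two details differ from the arXiv version of January 2012. First, the exceptions to local triviality given there must be read as types of individual singular points, since $A_1+A_7$ is also an exception. Second, in degree $2$ only $4A_1$ is marked there as having a further embedding with trivial Brauer group, whereas the same holds for $2A_1+A_3$ and $A_1+A_5$.

The proof does not require knowing how many Weyl orbits of embeddings a Dynkin type has, or which of them come from surfaces. For completeness, each type in~\eqref{eq:both} has exactly two orbits~\cite{Dynkin}, so one gives the group in the table and the other gives zero. The types $7A_1$ in degree $2$, and $4A_1+D_4$ and $8A_1$ in degree $1$, are realised only in characteristic $2$, while $7A_1$ in degree $1$ is never realised \cite[\S1]{KN}.

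\begin{table}[ht]
\caption{Non-primitive root sublattices $R\subset Q$, and hence the non-zero Brauer groups. The symbol $[a,b,\dots]$ stands for $\Z/a\times\Z/b\times\cdots$.}
\label{table}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
Degree & $\ol R$ & Type of $R$, followed by $\ol R/R$\\
\hline
$d\le4$ & $D_4$ & $4A_1\ [2]$\\
 & $D_5$ & $2A_1+A_3\ [2]$\\
\hline
$d\le3$ & $E_6$ & $A_1+A_5\ [2]$,\quad $3A_2\ [3]$\\
\hline
$d\le2$ & $A_1+D_4$ & $5A_1\ [2]$\\
 & $A_1+D_5$ & $3A_1+A_3\ [2]$\\
 & $D_6$ & $2A_1+D_4\ [2]$,\quad $2A_3\ [2]$,\quad $6A_1\ [2,2]$\\
 & $E_7$ & $A_1+D_6\ [2]$,\quad $A_7\ [2]$,\quad $A_2+A_5\ [3]$,\\
 & & $A_1+2A_3\ [4]$,\quad $3A_1+D_4\ [2,2]$,\quad $7A_1\ [2,2,2]$\\
\hline
$d=1$ & $A_2+D_4$ & $4A_1+A_2\ [2]$\\
 & $A_2+D_5$ & $2A_1+A_2+A_3\ [2]$\\
 & $A_1+E_6$ & $2A_1+A_5\ [2]$,\quad $A_1+3A_2\ [3]$\\
 & $D_7$ & $2A_1+D_5\ [2]$,\quad $A_3+D_4\ [2]$,\quad $4A_1+A_3\ [2,2]$\\
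 & $E_8$ & $A_1+E_7\ [2]$,\quad $D_8\ [2]$,\quad $A_2+E_6\ [3]$,\quad $A_8\ [3]$,\\
 & & $A_1+A_7\ [4]$,\quad $A_3+D_5\ [4]$,\quad $2A_4\ [5]$,\\
 & & $A_1+A_2+A_5\ [6]$,\quad $4A_2\ [3,3]$,\quad $2A_1+2A_3\ [2,4]$,\\
 & & $2A_1+D_6\ [2,2]$,\quad $2D_4\ [2,2]$,\\
 & & $4A_1+D_4\ [2,2,2]$,\quad $8A_1\ [2,2,2,2]$
\end{tabular}
\end{table}

\end{document}
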